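# Asymptotics of finite mass $\mathrm G_2$ and Calabi–Yau monopoles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study monopoles on complete noncompact $\mathrm G_2$-manifolds and Calabi–Yau $3$-folds whose Higgs field approaches an adjoint orbit at infinity. For any compact connected structure group, and with no hypothesis on the curvature, we prove that the intermediate energy is finite and given by a topological formula. We also prove that the transverse part of the derivative of the Higgs field decays exponentially in $L^2$. In particular, every such monopole on $\mathbb R^7$ or $\mathbb C^3$ has parallel Higgs field. On asymptotically conical manifolds, and for maximal symmetry breaking, we prove a gap theorem: if the curvature tends to zero, even just in the mean, then it decays quadratically and the monopole converges at a polynomial rate. Quadratic decay has so far been a standing hypothesis in the analysis of the Donaldson–Segal programme.

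## 1. Introduction

### 1.1. Background

Let $(X^n,g)$, $n\geqslant3$, be a complete, connected, noncompact, oriented Riemannian manifold carrying a closed $(n-3)$-form $\Theta$ of comass at most one. Let $P\to X$ be a principal bundle with compact connected structure group $G$. A *$\Theta$-monopole* is a smooth pair $(A,\Phi)$, formed by a connection on $P$ and a section of the adjoint bundle $\mathfrak g_P$, such that
$$F_A\wedge\Theta=*\nabla_A\Phi. \tag{1.1}$$
For $n=3$ and $\Theta=1$ this is the Bogomolny equation. We are mainly interested in two other cases:

- *$\mathrm G_2$-monopoles*: $X^7$ has a torsion-free $\mathrm G_2$-structure $\varphi$ and $\Theta=*\varphi$.
- *Calabi–Yau monopoles*: $(X^6,\omega,\Omega)$ is Calabi–Yau, $\Theta=\operatorname{Re}\Omega$, and one also requires $F_A\wedge\omega^2=0$.

Donaldson and Segal [DS11] proposed to count these objects and to compare the count with that of coassociative, respectively special Lagrangian, submanifolds.

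Equation (1.1) and the Bianchi identity give $\Delta_A\Phi=0$, so $|\Phi|^2$ is subharmonic. The *intermediate energy* of a monopole is
$$\mathcal E^\Theta(A,\Phi):=\int_X|\nabla_A\Phi|^2 .$$
Let $\rho$ be the distance from a fixed point and $B_R:=\{\rho<R\}$. We say that $(A,\Phi)$ has *finite mass* $\mu\in\mathfrak g$ if the distance from $\Phi$ to the adjoint orbit $\mathcal O_\mu$ tends to zero as $\rho\to\infty$. We put $m:=|\mu|$. For $G=\mathrm{SU}(2)$ or $\mathrm{SO}(3)$ this is the usual condition $|\Phi|\to m$.

In dimension three, finite energy determines the behavior at infinity. For $\mathrm{SU}(2)$ this is due to Taubes [JT80] and Groisser [Gro84] on $\mathbb R^3$, and to Fadel [Fad23] on asymptotically conical (AC) manifolds. Cherkis and Stern [CS25] treat arbitrary symmetry breaking on $\mathbb R^3$.

In dimensions six and seven, the equations determine only seven components of the curvature in terms of $\nabla_A\Phi$. The others are invisible to the intermediate energy, and the existing theory controls them by assumption.

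- Oliveira [Oli14a] proved an energy formula and vanishing theorems on AC manifolds, for monopoles that converge at a definite rate to a configuration on the link.
- Fadel, Nagy and Oliveira [FNO24] showed that finite intermediate energy and bounded curvature imply finite mass. For $\mathrm{SU}(2)$ on AC $\mathrm G_2$-manifolds, they obtained exponential decay of the transverse components when the curvature tends to zero. They obtained the limit at infinity and the energy formula when $|F_A|=O(\rho^{-2})$.
- The hypothesis $|F_A|=O(\rho^{-2})$ is part of the setting of the large mass theory of Li [Li25, Li26] and of Fadel–Oliveira [FO26].

This leaves two questions. Does the boundary condition on $\Phi$ alone force the energy to be finite and topological? Can the curvature of a monopole decay more slowly than quadratically? We answer the first affirmatively, and the second negatively in the setting of the works just cited.

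### 1.2. Main results

If $\mu$ is central, the maximum principle gives $\Phi\equiv\mu$. So let $\mu$ be noncentral, with centralizer $H$, and let $m_*$ be the smallest modulus of a nonzero eigenvalue of $\operatorname{ad}\mu$.

Outside a compact set, let $\hat\mu$ be the point of the orbit nearest to $\Phi$. This section reduces $P$ to $H$ and splits $\mathfrak g_P$ into a *longitudinal* part $\ker\operatorname{ad}\hat\mu$ and its *transverse* orthogonal complement. Accordingly,
$$A=\tilde A+a,$$
where $\tilde A$ is an $H$-connection and $a$ is a transverse $1$-form. The Chern–Weil form
$$f:=\langle\hat\mu,F_{\tilde A}\rangle$$
is closed, and its class depends only on $\mu$ and on the topological type of the reduction.

**Theorem 1.1** (Exponential decay and energy formula). *Suppose that $\log\operatorname{Vol}(B_R)=o(R)$, as is the case on every complete $\mathrm G_2$- or Calabi–Yau manifold. Let $(A,\Phi)$ be a $\Theta$-monopole of finite noncentral mass $\mu$. Then:*

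*(i) For every $\kappa<m_*$, the function $e^{\kappa\rho}\big(|a|+|(\nabla_A\Phi)^\perp|\big)$ is square integrable outside a compact set.*

*(ii) The intermediate energy is finite, and for every sufficiently large compact smooth domain $D$,*
$$\mathcal E^\Theta(A,\Phi)=\int_{\partial D}f\wedge\Theta. \tag{1.2}$$

*For $G=\mathrm{SU}(2)$, let $\mathscr L$ be the eigenline bundle on which $\Phi$ acts by $-\frac i2|\Phi|$. Then (1.2) reads*
$$\mathcal E^\Theta(A,\Phi)=4\pi m\,\big\langle c_1(\mathscr L)\cup[\Theta],[\partial D]\big\rangle .$$

**Corollary 1.2** (Vanishing). *Under the same volume growth condition, if $\Theta$ is exact then every finite mass $\Theta$-monopole has $\nabla_A\Phi=0$. This applies to $\mathbb R^7$, to $\mathbb C^3$, to the Bryant–Salamon manifold $S^3\times\mathbb R^4$ and to the resolved conifold.*

**Remark 1.3.** Theorem 1.1 assumes nothing about the growth of $F_A$, the symmetry breaking, or the shape of the end beyond its volume growth. The range of $\kappa$ is optimal. Indeed, the Prasad–Sommerfield monopole on $\mathbb R^3$ has $m_*=m$, and $|a|$ is a multiple of $1/\sinh(m\rho)$.

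We next assume that $X$ is an *AC* $\mathrm G_2$-manifold or Calabi–Yau $3$-fold. This means that the complement of a compact set is identified with $(1,\infty)_r\times\Sigma$, with $\Sigma$ closed and connected, and that the structure converges with all derivatives to a conical one at rate $r^{-\nu}$. We may assume $0<\nu\leqslant1$.

The symmetry breaking is *maximal* if $H$ is a maximal torus $T$. In that case $F_{\tilde A}$ is an ordinary closed $2$-form with values in $\mathfrak t$. For $\mathrm{SU}(2)$ and $\mathrm{SO}(3)$, every $\mu\neq0$ has this property.

**Theorem 1.4** (Asymptotics on AC manifolds). *Let $(A,\Phi)$ be a $\mathrm G_2$ or Calabi–Yau monopole on an AC manifold, with finite noncentral mass $\mu$ and maximal symmetry breaking. Put $I(R):=\int_{B_R}|F_A|$ and suppose that $\log(1+I(R))=o(R)$. Then:*

*(i) For each $j\geqslant0$ there is $c_j>0$ such that $|\nabla_A^ja|\lesssim e^{-c_jr}$. In particular, $F_A^\perp$ and $(\nabla_A\Phi)^\perp$ decay exponentially.*

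*(ii) We have $|\nabla_A\Phi|\lesssim r^{1-n}$ and*
$$|\Phi|=m-\frac{\mathcal E^\Theta(A,\Phi)}{(n-2)\,m\operatorname{Vol}(\Sigma)}\,r^{2-n}+o(r^{2-n}).$$

*(iii) If $I(R)=O(R^n)$, then there is a $\mathfrak t$-valued Killing field $K$ of $\Sigma$ such that*
$$F_A=d(r^2K^\flat)+O(r^{-\nu}).$$
*The leading term is the curvature of an abelian instanton on the cone.*

*(iv) If $I(R)=o(R^n)$, then $|F_A|\lesssim r^{-2}$. Moreover, there is a $T$-connection $A_\infty$ over $\Sigma$, with harmonic curvature and whose pullback to the cone is an instanton, such that in a suitable gauge*
$$|\nabla^j_{A_\infty}(A-A_\infty)|\lesssim r^{-1-\nu-j},\qquad|\nabla^j_{A_\infty}(\Phi-\mu)|\lesssim r^{2-n-j}\qquad(j\geqslant0).$$

**Corollary 1.5.** *Let $G=\mathrm{SU}(2)$ or $\mathrm{SO}(3)$. For a $\mathrm G_2$ or Calabi–Yau monopole on an AC manifold with $\nabla_A\Phi\not\equiv0$, the following are equivalent:*

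*(a) $\mathcal E^\Theta<\infty$ and $|F_A|\to0$ at infinity;*

*(b) the mass is finite and $\int_{B_R}|F_A|=o(R^n)$;*

*(c) $\mathcal E^\Theta<\infty$ and $|F_A|=O(r^{-2})$.*

*They imply all the conclusions of Theorem 1.4.*

Thus (a) or (b) can replace quadratic decay in [FNO24, Li25, FO26, Li26]. Each also implies the convergence at a polynomial rate assumed in [Oli14a].

**Remark 1.6.** In Theorem 1.4(iv), $o(R^n)$ cannot be replaced by $O(R^n)$. On $\mathbb R^7$, any nonzero constant $2$-form in $\mathfrak g_2\subset\Lambda^2$ is the curvature of an abelian monopole with constant Higgs field, and it has $K\neq0$. We do not know whether $K\neq0$ occurs for an irreducible $\mathrm{SU}(2)$ monopole. By (iii), it cannot occur if $\Sigma$ has no Killing fields.

### 1.3. Organization

Our starting point is the method of [Fad23]. There, the defect of $|\Phi|$ is treated as a superharmonic potential, and the charge is computed from the projected connection $\tilde A$, following 't Hooft [tH74] and Groisser [Gro84]. Exponential decay of the transverse components then reduces the asymptotics to an abelian problem. In [JT80, FNO24, Fad23], this decay comes from a Bochner formula in which the mass term must dominate the curvature. That is why the curvature has to be small.

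Section 2 replaces this step. The forms $\langle\hat\mu,F_A\rangle$ and $f$ differ by a form $q$ quadratic in $a$, which is an error term in the proof of integrality in [Fad23]. We observe that $d(q\wedge\Theta)$ is the Laplacian of the Higgs defect, and that it dominates $|q\wedge\Theta|$ pointwise. This gives exponential decay, by a weighted estimate of Agmon type in which the curvature never appears. An identity expressing the Laplacian of a regularized Higgs norm as an exact form is used in [Li26, §2.1.1], for the large mass limit.

Section 3 proves a regularity estimate which converts integral bounds on $F_A$ into pointwise ones, and deduces Theorem 1.4(i) and (ii).

Section 4 completes the proof by a linear analysis on the cone. The separation of variables and the eigenvalue bound used there are familiar from the theory of special holonomy cones; see for example [KL20, FHN21].

### 1.4. Notations and conventions

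We fix an invariant inner product on $\mathfrak g$, equal to $-2\operatorname{tr}(\xi\eta)$ on $\mathfrak{su}(2)$. Laplacians are nonnegative, so $\Delta=d^*d$ on functions. The superscripts $\parallel$ and $\perp$ denote longitudinal and transverse parts, and $B(x,s)$ is a geodesic ball. Constants implicit in $\lesssim$ may depend on $X$, on the monopole and on the number of derivatives, but not on the point or the scale.

## 2. Finite mass, charge and energy formula

In this section we prove Theorem 1.1. We work under its hypotheses until the end of §2.3.

### 2.1. The splitting along the end

The nearest point projection onto $\mathcal O_\mu$ is smooth and equivariant near $\mathcal O_\mu$. Hence $\hat\mu$ is a smooth section over $X_0:=\{\rho\geqslant R_0\}$, for $R_0$ large.

The difference $\delta:=\Phi-\hat\mu$ tends to zero at infinity. It is orthogonal to the tangent space $[\mathfrak g_P,\hat\mu]$ of the orbit, so it is longitudinal. The bracket of a longitudinal and a transverse element is transverse, and $\nabla_{\tilde A}\hat\mu=0$. Therefore
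$$\nabla_A\hat\mu=[a,\hat\mu],\qquad\nabla_A\Phi=\nabla_{\tilde A}\delta+[a,\Phi],\qquad F_A=F_{\tilde A}+d_{\tilde A}a+\tfrac12[a\wedge a], \tag{2.1}$$
where $[a,\hat\mu]$, $[a,\Phi]$ and $d_{\tilde A}a$ are transverse. Note that $m_*|a|\leqslant|\nabla_A\hat\mu|\lesssim|a|$.

Define
$$w:=\tfrac12(m^2-|\Phi|^2),\quad v:=m^2-\langle\hat\mu,\Phi\rangle,\quad\mathfrak e:=\langle\nabla_A\hat\mu,\nabla_A\Phi\rangle,\quad q:=\tfrac12\langle\hat\mu,[a\wedge a]\rangle .$$
The function $w$ is defined on $X$, and the other three objects on $X_0$.

**Lemma 2.1.** *The following hold.*

*(i) $\Delta w=|\nabla_A\Phi|^2$, $\ \Delta v=\mathfrak e$, and $w=v-\frac12|\delta|^2$.*

*(ii) $\mathfrak e=(1+O(|\delta|))\,|\nabla_A\hat\mu|^2$.*

*(iii) $-*dv=(f+q)\wedge\Theta$. Consequently,*
$$d(q\wedge\Theta)=\mathfrak e\operatorname{vol}. \tag{2.2}$$

*(iv) For every $1$-form $\theta$,*
$$|\theta\wedge q\wedge\Theta|\leqslant\frac{1}{2m_*}\,|\theta|\,|\nabla_A\hat\mu|^2 .$$

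*Proof.* Since $\Phi$ is longitudinal and $\nabla_A\hat\mu$ is transverse, $dv=-\langle\hat\mu,\nabla_A\Phi\rangle$. The first two identities of (i) now follow from $\Delta_A\Phi=0$. The third follows by expanding $|\delta|^2$.

By (2.1), $\mathfrak e=|[a,\hat\mu]|^2+\langle[a,\hat\mu],[a,\delta]\rangle$, which gives (ii).

Also by (2.1), $\langle\hat\mu,F_A\rangle=f+q$. Pairing (1.1) with $\hat\mu$ gives the first identity in (iii). Its exterior derivative is (2.2), because $f$ and $\Theta$ are closed.

For (iv), choose at a point an orthonormal basis $\xi_i,\eta_i$ of the transverse space with $[\hat\mu,\xi_i]=m_i\eta_i$ and $[\hat\mu,\eta_i]=-m_i\xi_i$, where $m_i\geqslant m_*$. Write $a=\sum(a_i\xi_i+b_i\eta_i)$. Then
$$q=\sum m_i\,a_i\wedge b_i,\qquad|\nabla_A\hat\mu|^2=\sum m_i^2(|a_i|^2+|b_i|^2).$$
The form $\theta\wedge a_i\wedge b_i$ is decomposable and $\Theta$ has comass at most one. Hence
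$$|\theta\wedge a_i\wedge b_i\wedge\Theta|\leqslant|\theta||a_i||b_i|\leqslant\tfrac12|\theta|(|a_i|^2+|b_i|^2).$$
Multiply by $m_i\leqslant m_i^2/m_*$ and sum over $i$. ∎

We increase $R_0$ so that $\mathfrak e\geqslant\frac12|\nabla_A\hat\mu|^2$ on $X_0$. The Cauchy–Schwarz inequality then gives $\mathfrak e\leqslant2|\nabla_A\Phi|^2$. Since $w$ is superharmonic and tends to zero, we have $w\geqslant0$, that is, $|\Phi|\leqslant m$.

### 2.2. Exponential decay of the transverse components

*Proof of Theorem 1.1(i).* For a compactly supported Lipschitz function $\chi$, pairing $\Delta_A\Phi=0$ with $\chi^2\Phi$ gives $\int\chi^2|\nabla_A\Phi|^2\leqslant4m^2\int|d\chi|^2$. Hence
$$\int_{X_0\cap B_S}\mathfrak e\lesssim\operatorname{Vol}(B_{S+1})=e^{o(S)}. \tag{2.3}$$

Let $0<\kappa<\kappa'<m_*$. By Lemma 2.1(ii) and (iv), there is $R_1\geqslant R_0$ such that $|\theta\wedge q\wedge\Theta|\leqslant|\theta|\,\mathfrak e/(2\kappa')$ on $\{\rho\geqslant R_1\}$. For Lipschitz $\chi\geqslant0$ with compact support in this set, (2.2) yields
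$$\int\chi\,\mathfrak e=-\int d\chi\wedge q\wedge\Theta\leqslant\frac1{2\kappa'}\int|d\chi|\,\mathfrak e. \tag{2.4}$$

Let $\eta$ be a Lipschitz function with values in $[0,1]$, equal to $0$ on $B_{R_1}$ and to $1$ outside $B_{R_1+1}$. Put
$$h_R:=\exp\big(2\kappa\min\{\rho,\,2R-\rho\}\big),\qquad\text{so that }\ |dh_R|\leqslant2\kappa h_R .$$
Apply (2.4) to the product of $\eta h_R$ with a cutoff that drops from $1$ to $0$ on $\{S\leqslant\rho\leqslant S+1\}$. The weight $h_R$ decays exponentially. So by (2.3), $\int\eta h_R\mathfrak e$ is finite, and the term containing the derivative of the cutoff tends to zero as $S\to\infty$. We obtain
$$\Big(1-\frac\kappa{\kappa'}\Big)\int\eta\,h_R\,\mathfrak e\leqslant\frac1{2\kappa'}\int|d\eta|\,e^{2\kappa\rho}\,\mathfrak e .$$
The right-hand side is finite and independent of $R$. Letting $R\to\infty$ gives $e^{2\kappa\rho}\mathfrak e\in L^1(X_0)$. The claim follows, since $|a|^2+|(\nabla_A\Phi)^\perp|^2\lesssim\mathfrak e$. ∎

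### 2.3. The energy formula

The energy is the flux of $w$ at infinity, while Lemma 2.1(iii) computes the flux of $v$. We first compare the two functions.

**Lemma 2.2.** *If $\nabla_A\Phi\not\equiv0$, then $0<w\leqslant v$ and $|\delta|\lesssim v$ on $X_0$. In particular, $w/v\to1$ at infinity.*

*Proof.* The strong maximum principle gives $w>0$, and $w\leqslant v$ by Lemma 2.1(i). The same lemma and (2.1) give
$$\tfrac12\Delta|\delta|^2=\mathfrak e-|\nabla_A\Phi|^2=-|\nabla_{\tilde A}\delta|^2-\langle[a,\delta],[a,\Phi]\rangle .$$
By Kato's inequality, there is $C_1$ such that $\Delta|\delta|\leqslant C_1\mathfrak e$ wherever $\delta\neq0$.

Choose $C_2\geqslant C_1$ with $|\delta|\leqslant C_2v$ on the compact set $\partial X_0$. The function $|\delta|-C_2v$ is smooth and subharmonic where it is positive, and it tends to zero at infinity. By the maximum principle it is nowhere positive. Finally, $1-w/v=|\delta|^2/(2v)\lesssim|\delta|\to0$. ∎

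*Proof of Theorem 1.1(ii).* The number $c:=\int_{\partial D}f\wedge\Theta$ is the same for all compact smooth domains $D$ containing $\overline{B}_{R_0}$ in their interior. If $\nabla_A\Phi\equiv0$, then $\Phi=\hat\mu$, $a=0$ and $v=0$, so $c=0$ by Lemma 2.1(iii). Assume from now on that $\nabla_A\Phi\not\equiv0$.

By part (i), both $q\wedge\Theta$ and $\mathfrak e$ are integrable on $X_0$. Stokes' theorem with a cutoff at infinity, applied to (2.2), gives $\int_{\partial D}q\wedge\Theta=-\int_{X\setminus D}\mathfrak e$. With $\mathbf n$ the outward normal, Lemma 2.1 therefore gives
$$-\int_{\partial D}\partial_{\mathbf n}v=c-\int_{X\setminus D}\mathfrak e,\qquad-\int_{\partial D}\partial_{\mathbf n}w=\int_D|\nabla_A\Phi|^2. \tag{2.5}$$

Fix $\lambda>1$. By Lemma 2.2, the function $z:=\lambda v-w$ is positive outside the interior of some domain $D_0$ as above, and it tends to zero at infinity. For small regular values $s>0$ of $z$, the sets $D_s:=D_0\cup\{z\geqslant s\}$ are compact smooth domains, and they exhaust $X$ as $s\to0$. On $\partial D_s$ we have $\partial_{\mathbf n}z\leqslant0$. Thus (2.5) gives
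$$\int_{D_s}|\nabla_A\Phi|^2\leqslant\lambda\Big(c-\int_{X\setminus D_s}\mathfrak e\Big).$$
Letting $s\to0$ gives $\mathcal E^\Theta\leqslant\lambda c$. For $0<\lambda<1$, the same argument with $z:=w-\lambda v$ gives $\mathcal E^\Theta\geqslant\lambda c$. Letting $\lambda\to1$ proves (1.2).

For $G=\mathrm{SU}(2)$, relative to $\mathscr L\oplus\mathscr L^{-1}$ we have $\hat\mu=\frac m2\operatorname{diag}(-i,i)$ and $F_{\tilde A}=\operatorname{diag}(F_{\mathscr L},-F_{\mathscr L})$. Hence $f=2imF_{\mathscr L}$, which represents $4\pi m\,c_1(\mathscr L)$. ∎

*Proof of Corollary 1.2.* If $\mu$ is central, then $\Phi$ is parallel. Otherwise (1.2) applies, and its right-hand side vanishes because $f$ is closed and $\Theta$ is exact. All the manifolds listed have $H^{n-3}(X;\mathbb R)=0$. ∎

### 2.4. Finite mass from finite intermediate energy

For $\mathrm{SU}(2)$, the next statement is contained in [FNO24]. We deduce it from the following result of [Fad23, §2.4]. *On an AC manifold with one end and $n\geqslant3$, every $u\in W^{1,2}_{\mathrm{loc}}$ with $du\in L^2$ differs from a constant by a function in $L^{2n/(n-2)}$.*

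**Proposition 2.3.** *A $\Theta$-monopole on an AC manifold with $\mathcal E^\Theta<\infty$ and bounded curvature has finite mass.*

*Proof.* Let $\sigma$ send each element of $\mathfrak g$ to its conjugate in a fixed closed Weyl chamber. This map is invariant and $1$-Lipschitz. So $\sigma(\Phi)$ is a well-defined $\mathfrak t$-valued function, with $|d\sigma(\Phi)|\lesssim|\nabla_A\Phi|$.

By (1.1), $\nabla_A\Phi\in L^2\cap L^\infty$. Hence $\sigma(\Phi)-\mu\in L^{2n/(n-2)}$ for some $\mu\in\mathfrak t$, and this function is Lipschitz. Balls of any fixed radius have volume bounded below, so it tends to zero at infinity. ∎

## 3. Regularity along the end

From now on, $X$ is an AC $\mathrm G_2$-manifold or Calabi–Yau $3$-fold, and $(A,\Phi)$ has finite noncentral mass with maximal symmetry breaking. All statements concern points far out on the end. There, balls of bounded radius are as close to Euclidean as we wish in every $C^k$ norm, and $r/\rho\to1$.

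We use the standard fact that $\mathrm G_2$ and Calabi–Yau monopoles solve the Yang–Mills–Higgs equations $\Delta_A\Phi=0$ and $d_A^*F_A=[\nabla_A\Phi,\Phi]$; see [Oli14a, FNO24].

### 3.1. The longitudinal curvature

Let $\pi$ be the orthogonal projection of $\Lambda^2$ onto the complement of $\mathfrak g_2$, respectively $\mathfrak{su}(3)$. The monopole equations say that $\pi F_A$ is the image of $\nabla_A\Phi$ under a parallel linear map.

There is a parallel $(n-4)$-form $\Xi$, equal up to sign to $\varphi$ or $\omega$, such that $*\beta=-\beta\wedge\Xi$ whenever $\pi\beta=0$. Thus, for a parallel endomorphism $L$ of $\Lambda^2$,
$$*\beta+\beta\wedge\Xi=*L\pi\beta\qquad\text{for all }\beta\in\Lambda^2 .$$

Consider the $\mathfrak t$-valued forms
$$\gamma:=F_{\tilde A}=F_A^\parallel-\tfrac12[a\wedge a]^\parallel,\qquad Q:=\pi\gamma=(\pi F_A)^\parallel-\tfrac12\pi[a\wedge a]^\parallel .$$
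Since $\gamma$ and $\Xi$ are closed,
$$d\gamma=0,\qquad d^*\gamma=d^*(LQ),\qquad\Delta\gamma=dd^*(LQ). \tag{3.1}$$

Far out on the end, $\operatorname{ad}\Phi$ is uniformly invertible on the transverse bundle. So by (2.1), $a$ depends linearly on $\nabla_A\Phi$, with coefficients that are smooth equivariant functions of $\Phi$ near $\mathcal O_\mu$. Likewise, $Q$ is the sum of a linear and a quadratic expression in $\nabla_A\Phi$ with such coefficients.

**Lemma 3.1.** *Let $0<\varepsilon\leqslant1$, and suppose that $w\leqslant\varepsilon$ on $B(y,2)$.*

*(i) For $0<s\leqslant1$,*
$$\int_{B(y,s)}|\nabla_A\Phi|^2\lesssim\varepsilon s^{n-2},\qquad\int_{B(y,s)}|Q|\lesssim\varepsilon^{1/2}s^{n-2}.$$

*(ii) If $0<\lambda\leqslant1$ and $|F_A|\leqslant2^n\lambda^{-2}$ on $B(y,\lambda)$, then on $B(y,\lambda/2)$, for every $j\geqslant0$,*
$$|\nabla_A^{j+1}\Phi|+|\nabla_A^ja|\lesssim\varepsilon^{1/2}\lambda^{-1-j},\qquad|\nabla^jQ|\lesssim\varepsilon^{1/2}\lambda^{-2-j}.$$

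*The constants are independent of $\varepsilon$.*

*Proof.* Integrate $\Delta w=|\nabla_A\Phi|^2$ against a cutoff $\chi$ for $B(y,s)\subset B(y,2s)$ with $|\Delta\chi|\lesssim s^{-2}$. This gives the first bound in (i). The second follows from $|Q|\lesssim|\nabla_A\Phi|+|\nabla_A\Phi|^2$ and the Cauchy–Schwarz inequality.

For (ii), rescale the metric by $\lambda^{-2}$ and the Higgs field by $\lambda$. On the resulting unit ball the curvature and the Higgs field are bounded, and so is the derivative of the Higgs field, by (1.1). Uhlenbeck's theorem [Uhl82] provides Coulomb gauges on balls of a fixed small radius. In these gauges the Yang–Mills–Higgs equations are elliptic, and they give uniform interior $C^k$ bounds for every $k$.

Since $X$ is Ricci-flat, the Bochner formula reads
$$\nabla_A^*\nabla_A(\nabla_A\Phi)=F_A\,\#\,\nabla_A\Phi+[[\nabla_A\Phi,\Phi],\Phi],$$
where $\#$ is a universal bilinear pairing. This is a linear elliptic equation for $\nabla_A\Phi$ whose rescaled coefficients are controlled. Interior estimates and (i) give
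$$\sup_{B(y,\lambda/2)}\lambda^j|\nabla_A^{j+1}\Phi|\lesssim\Big(\lambda^{-n}\int_{B(y,\lambda)}|\nabla_A\Phi|^2\Big)^{1/2}\lesssim\varepsilon^{1/2}\lambda^{-1}.$$
The bounds on $a$ and $Q$ follow from the chain rule. ∎

### 3.2. A mean value inequality for the curvature

The usual $\varepsilon$-regularity theorem requires the curvature to be small in an integral sense. In the next estimate, smallness of $w$ takes its place.

**Proposition 3.2.** *For all $x$ outside a compact set,*
$$|F_A|(x)\lesssim1+\int_{B(x,1)}|F_A| .$$

*Proof.* We take $x$ so far out that $w\leqslant\varepsilon$ on $B(x,3)$, with $\varepsilon$ to be chosen. Put $\tau:=1-\operatorname{dist}(x,\cdot)$, and let $y$ maximize $\tau^n|F_A|$ on the closed ball of radius $1$ about $x$. We may assume that the maximum is positive.

Write $M:=|F_A|(y)$ and $\ell:=\tau(y)/2$. Then $|F_A|(x)\leqslant(2\ell)^nM$, and $|F_A|\leqslant2^nM$ on $B(y,\ell)$. If $M\leqslant\ell^{-2}$, we are done. Otherwise $\lambda:=M^{-1/2}<\ell$, and Lemma 3.1(ii) applies. By (2.1),
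$$|F_A-\gamma|(y)\lesssim|\nabla_Aa|(y)+|a|^2(y)\lesssim\varepsilon^{1/2}M. \tag{3.2}$$

Let $\mathcal G$ be a fundamental solution with pole $y$ for the Hodge Laplacian on $2$-forms in $B(y,1)$, with $|\nabla^j\mathcal G|\lesssim\operatorname{dist}(y,\cdot)^{2-n-j}$ for $j\leqslant2$. The Dirichlet Green kernel of $B(y,2)$ will do. Let $\chi_s$ be a standard cutoff for $B(y,s/2)\subset B(y,s)$.

The kernel $\Delta(\chi_\ell\mathcal G)$ is the Dirac mass at $y$ plus a term of size $O(\ell^{-n})$ supported in $B(y,\ell)$. Hence (3.1) gives
$$|\gamma|(y)\lesssim\ell^{-n}\int_{B(y,\ell)}|\gamma|+\Big|\int\langle\chi_\ell\mathcal G,dd^*(LQ)\rangle\Big| .$$
In the last integral, write $\chi_\ell=\chi_{\lambda/2}+(\chi_\ell-\chi_{\lambda/2})$.

- By Lemma 3.1(ii), the first piece contributes at most a constant times
$$\lambda^2\sup_{B(y,\lambda/2)}|\nabla^2Q|\lesssim\varepsilon^{1/2}\lambda^{-2}.$$
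- In the second piece, integrate by parts twice and apply Lemma 3.1(i) on dyadic annuli. Its contribution is at most a constant times
$$\int_{B(y,\ell)\setminus B(y,\lambda/4)}\frac{|Q|}{\operatorname{dist}(y,\cdot)^n}\lesssim\varepsilon^{1/2}\sum_{k\geqslant0}(2^k\lambda)^{-2}\lesssim\varepsilon^{1/2}\lambda^{-2}.$$

Together with (3.2), this gives
$$M\lesssim\ell^{-n}\int_{B(x,1)}|\gamma|+\varepsilon^{1/2}M .$$
We fix $\varepsilon$ small enough to absorb the last term. Finally, $|\gamma|\lesssim|F_A|+|\nabla_A\Phi|^2$, and $\int_{B(x,1)}|\nabla_A\Phi|^2\lesssim1$ by Lemma 3.1(i). ∎

### 3.3. Pointwise decay and expansion of $|\Phi|$

*Proof of Theorem 1.4(i).* By Proposition 3.2 and the hypothesis on $I$, we have $|F_A|\leqslant e^{o(r)}$. Lemma 3.1(ii), with $\lambda=(1+\sup_{B(y,1)}|F_A|)^{-1/2}$, then gives
$$|\nabla_A^{j+1}\Phi|+|\nabla_A^ja|\leqslant e^{o(r)}\qquad\text{for each }j. \tag{3.3}$$

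Let $N=e^{o(r)}$ be a positive bound for $|a|+|\nabla_Aa|$ on $B(x,1)$. Then $|a|\geqslant\frac12|a|(x)$ on the ball of radius $|a|(x)/(2N)$ about $x$. Therefore
$$|a|(x)^{n+2}\lesssim N^n\int_{B(x,1)}|a|^2 .$$
The integral decays exponentially by Theorem 1.1(i). This proves the case $j=0$.

For any $\mathfrak g_P$-valued tensor $S$ and $0<h\leqslant1$, Taylor's formula along geodesics gives
$$|\nabla_AS|(x)\lesssim h^{-1}\sup_{B(x,h)}|S|+h\sup_{B(x,h)}|\nabla_A^2S| .$$
Taking $S=\nabla_A^ja$ and $h=e^{-c_jr/2}$, and using (3.3), completes the induction on $j$. The last assertion follows from (2.1). ∎

*Proof of Theorem 1.4(ii).* In the reduction to $T$, the Higgs field is a $\mathfrak t$-valued function $\phi$ tending to $\mu$, and $\nabla_A\Phi=d\phi+[a,\Phi]$. In an orthonormal frame, the longitudinal part of $\Delta_A\Phi=0$ reads
$$\Delta\phi=\sum_i[a_i,[a_i,\Phi]]^\parallel .$$
By part (i) and (3.3), the right-hand side decays exponentially, as does each of its derivatives.

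For large $r$, the positive function $r^{2-n}-r^{2-n-\nu/2}$ has Laplacian at least a positive multiple of $r^{-n-\nu/2}$. Using it as a barrier for each component of $\phi-\mu$ gives $|\phi-\mu|\lesssim r^{2-n}$. Interior estimates on the annuli $\{R/2<r<2R\}$ then give
$$|\nabla^j(\phi-\mu)|\lesssim r^{2-n-j},\qquad|\nabla^jQ|\lesssim r^{1-n-j}\qquad(j\geqslant0). \tag{3.4}$$
Here the second bound holds because $Q$ is a parallel linear function of $d\phi$, up to exponentially small terms. In particular, $|\nabla_A\Phi|\lesssim r^{1-n}$.

Now consider the rescaled functions $R^{n-2}w(R\,\cdot)$. By (3.4), they subconverge smoothly on compact subsets of the punctured cone as $R\to\infty$. Since $\Delta w=O(r^{2-2n})$, every limit is harmonic, and it is bounded by a multiple of $r^{2-n}$. By separation of variables it equals $br^{2-n}$ for some constant $b$.

The second identity in (2.5) gives $(n-2)\,b\operatorname{Vol}(\Sigma)=\mathcal E^\Theta$. So $b$ does not depend on the subsequence, and $w=br^{2-n}+o(r^{2-n})$. As $w=\frac12(m+|\Phi|)(m-|\Phi|)$, the expansion follows. ∎

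## 4. Quadratic decay of the curvature

We now suppose that $I(R)=O(R^n)$ and study the linear system (3.1).

Put $t:=\log r$, and give the end the cylindrical metric $dt^2+g_\Sigma$. We write $S=O_*(e^{st})$ if $S$ and each of its derivatives are $O(e^{st})$ in this metric. The cylindrical norm of a $2$-form is comparable to $r^2$ times its $g$-norm. Thus (3.4) says that $Q=O_*(e^{(3-n)t})$.

On the annulus $\{R/2<r<2R\}$, the mean value of $|\gamma|$ is bounded uniformly in $R$. Interior estimates for the last equation in (3.1) therefore give
$$\gamma=O_*(e^{2t}). \tag{4.1}$$

### 4.1. The gap between bounded and quadratic decay

The cone is Ricci-flat, so $\operatorname{Ric}_\Sigma=(n-2)g_\Sigma$, and hence $b_1(\Sigma)=0$. For a coclosed $1$-form $b$ on $\Sigma$, the Bochner formula gives
$$\langle\Delta_\Sigma b,b\rangle_{L^2}=2(n-2)\|b\|_{L^2}^2+\tfrac12\|\mathcal L_{b^\sharp}g_\Sigma\|_{L^2}^2. \tag{4.2}$$
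So the eigenvalues of $\Delta_\Sigma$ on coclosed $1$-forms are at least $2(n-2)$, with equality exactly on the duals of Killing fields. Let $\Lambda$ be the smallest such eigenvalue that exceeds $2(n-2)$.

Let $\beta_\infty$ be the harmonic form on $\Sigma$ representing the cohomology class of $\gamma$.

**Lemma 4.1.** *Suppose that $\gamma=O_*(e^{st})$ for some $s\in[0,2]$. Then*
$$\gamma=\beta_\infty+d(e^{2t}K^\flat)+O_*(e^{(s-\nu)t})$$
*for a $\mathfrak t$-valued Killing field $K$ of $\Sigma$. If $s<2$, then $K=0$.*

*Proof.* Put $s':=s-\nu$, so that $3-n\leqslant-1\leqslant s'<2$. Write $\gamma=dt\wedge\alpha+\beta$, where $\alpha(t)$ and $\beta(t)$ are forms on $\Sigma$, and let a dot denote $\partial_t$. The equation $d\gamma=0$ becomes
$$d_\Sigma\beta=0,\qquad\dot\beta=d_\Sigma\alpha .$$

On $2$-forms, $*_g=e^{(n-4)t}\big(*_{\mathrm{cyl}}+O_*(e^{-\nu t})\big)$. So the equation $d*_g\gamma=d*_gLQ$ gives
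$$d_\Sigma^*\alpha=O_*(e^{s't}),\qquad\dot\alpha+(n-4)\alpha-d_\Sigma^*\beta=O_*(e^{s't}). \tag{4.3}$$

By Hodge theory, $\beta=\beta_\infty+d_\Sigma b$, with $b$ coexact and $b=O_*(e^{st})$. The $1$-form $\alpha-\dot b$ is closed, so it equals $d_\Sigma p$ for a function $p$ of mean zero on $\Sigma$. The first equation in (4.3) gives $p=O_*(e^{s't})$. The second then becomes
$$\ddot b+(n-4)\dot b-\Delta_\Sigma b=O_*(e^{s't}). \tag{4.4}$$
Split $b=b_0+b_1$, where $b_0$ is the $L^2$ projection onto the duals of Killing fields. Each summand satisfies (4.4).

*The part $b_0$.* By (4.2), it satisfies a finite system of ordinary differential equations with characteristic roots $2$ and $2-n$. Since $2-n<s'<2$, variation of constants gives $b_0=e^{2t}K^\flat+O(e^{s't})$. If $s<2$, the bound on $b$ forces $K=0$.

*The part $b_1$.* Wherever $y:=\|b_1\|_{L^2(\Sigma)}$ is positive, (4.4) and the inequality $|\dot y|\leqslant\|\dot b_1\|_{L^2}$ give
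$$\ddot y+(n-4)\dot y-\Lambda y\geqslant-Ce^{s't}.$$
Let $\sigma>2$ solve $\sigma(\sigma+n-4)=\Lambda$. We have $s'(s'+n-4)<\Lambda$. So for $C'$ large and any $\epsilon>0$, the function $C'e^{s't}+\epsilon e^{\sigma t}$ is a supersolution. It dominates $y$ at the initial time, and also for large $t$, because $y=O(e^{2t})$. The maximum principle and the limit $\epsilon\to0$ give $y\leqslant C'e^{s't}$.

Thus $b-e^{2t}K^\flat$ is $O(e^{s't})$ in $L^2(\Sigma)$, and it satisfies the elliptic equation (4.4) on the cylinder. Interior estimates show that it is $O_*(e^{s't})$. Since $\gamma=\beta_\infty+db+dt\wedge d_\Sigma p$, the lemma follows. ∎

*Proof of Theorem 1.4(iii).* By (4.1), Lemma 4.1 applies with $s=2$. The difference $F_A-\gamma$ decays exponentially, so $F_A=d(r^2K^\flat)+O(r^{-\nu})$.

We have $|\pi\gamma|\to0$, and $\pi$ converges to the corresponding projection $\pi_C$ of the cone. By homogeneity, $\pi_C\,d(r^2K^\flat)=0$. This is the instanton equation on the cone. ∎

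### 4.2. Limiting configuration

*Proof of Theorem 1.4(iv).* On the cone, the norm of $d(r^2K^\flat)$ is independent of $r$, and it vanishes identically only if $K=0$. So part (iii) and the hypothesis $I(R)=o(R^n)$ give $K=0$.

Lemma 4.1 now improves the bound $\gamma=O_*(e^{st})$ from $s$ to $\max\{s-\nu,0\}$. Starting from $s=2$, we reach $s=0$ in finitely many steps. One more application gives
$$\gamma=\beta_\infty+O_*(e^{-\nu t}). \tag{4.5}$$
In particular, $|F_A|\lesssim r^{-2}$.

Use radial parallel transport with respect to $\tilde A$ to identify the $T$-bundle over the end with the pullback of a bundle over $\Sigma$. Then $\tilde A$ is a path of connections $\tilde A(t)$ over $\Sigma$. By (4.5), its velocity is $\iota_{\partial_t}\gamma=O_*(e^{-\nu t})$. Hence
$$\tilde A=A_\infty+O_*(e^{-\nu t})$$
for a smooth $T$-connection $A_\infty$ on $\Sigma$, whose curvature is the harmonic form $\beta_\infty$. Since $r^2|Q|\to0$, we also have $\pi_C\beta_\infty=0$.

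Adding the exponentially small form $a$ and returning to the metric $g$ gives the estimates for $A-A_\infty$. Those for $\Phi-\mu$ are (3.4). ∎

*Proof of Corollary 1.5.* If (a) holds, then the mass is finite by Proposition 2.3, and $I(R)=o(R^n)$. So (b) holds.

If (b) holds, then $\mu\neq0$, because $\nabla_A\Phi\not\equiv0$. So $\mu$ is noncentral and the symmetry breaking is maximal. Theorems 1.1 and 1.4 apply and give (c).

Finally, (c) clearly implies (a). ∎
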